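\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\Dg}{\overrightarrow{\triangle}_g}
\newcommand{\dk}{\delta_k}
\newcommand{\tk}{\theta_k}
\newcommand{\ok}{\omega_k}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Non-compactness for the Einstein-Lichnerowicz system]{A short proof of non-compactness for the fully coupled Einstein-Lichnerowicz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Premoselli: in dimensions $n\ge 6$, the fully coupled, focusing Einstein-Lichnerowicz system can have a blowing-up sequence of solutions. We fix the centers and scales of the bubbles and count the coefficient of the critical nonlinearity among the unknowns. A single contraction then produces this coefficient and the whole sequence of solutions. The coefficients obtained are $C^\infty$, also when $n=6$, and no assumption on the Yamabe type is needed.
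\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

On a smooth, closed, connected Riemannian manifold $(M,g)$ of dimension $n\ge6$, consider the Einstein-Lichnerowicz system
\begin{equation}\label{EL}
\left\{
\begin{aligned}
\triangle_g u+hu&=fu^{2^*-1}+\frac{|\Lg T+\sigma|_g^2+\pi^2}{u^{2^*+1}},\\
\Dg T&=u^{2^*}X+Y,
\end{aligned}
\right.
\end{equation}
to be solved for a positive function $u$ and a $1$-form $T$. Here $2^*=\frac{2n}{n-2}$, $\triangle_g=-\operatorname{div}_g\nabla$, and
\[
(\Lg T)_{ij}=\nabla_iT_j+\nabla_jT_i-\tfrac2n(\operatorname{div}_gT)g_{ij},\qquad \Dg T=-\operatorname{div}_g(\Lg T).
\]
The coefficients are three functions $h,f,\pi$, two $1$-forms $X,Y$, and a symmetric $2$-tensor $\sigma$ with zero trace and divergence. The system is called \emph{focusing} if $f>0$ and \emph{fully coupled} if $X\not\equiv0$. Solutions of $\Lg T=0$ are called conformal Killing fields. System \eqref{EL} comes from the conformal method for the constraint equations of General Relativity, see Bartnik-Isenberg \cite{BI}.

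\medskip

In the focusing case, solutions were constructed by Hebey-Pacard-Pollack \cite{HPP} for the scalar equation and by Premoselli \cite{P14} for the system. Their behavior under perturbation of the coefficients was studied by Druet-Hebey \cite{DH}, Druet-Premoselli \cite{DP} and Premoselli \cite{P16}. Blow-up with \emph{fixed} coefficients, that is, non-compactness, was obtained by Premoselli-Wei \cite{PW} when $X\equiv0$ and by Premoselli \cite{P18} when $X\not\equiv0$. We reprove the last result in the following form.

\begin{theo}\label{main}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge6$ without non-trivial conformal Killing fields, and let $\xi_0\in M$. There are $C^\infty$ coefficients $(h,f,\pi,\sigma,X,Y)$, with $\triangle_g+h$ coercive, $f>0$, $\pi>0$ and $X\not\equiv0$, for which \eqref{EL} has a sequence of smooth solutions $(u_k,T_k)_k$ with $u_k>0$ and
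\[
\|u_k\|_{L^\infty(M)}\to+\infty,\qquad \|\Lg T_k\|_{L^\infty(M)}\to+\infty .
\]
The only blow-up point of $(u_k)_k$ is $\xi_0$, and the limit profile is non-zero: there is a smooth $u_0>0$ such that $(u_0,0)$ solves \eqref{EL} and $u_k\to u_0$, weakly in $H^1(M)$ and locally uniformly in $M\setminus\{\xi_0\}$.
\end{theo}

\begin{corol}
For these coefficients, system \eqref{EL} has infinitely many solutions.
\end{corol}

Theorem \ref{main} contains \cite[Theorem 1.1]{P18} (we refer throughout to the 2016 arXiv version). There $(M,g)$ is also assumed to be of positive Yamabe type, and the coefficients have finite regularity: $C^r$ for any given $r$ if $n\ge7$, and $h\in C^{1,\alpha}$ if $n=6$.

\subsection{Strategy of the proof of Theorem \ref{main}}

The only earlier proof known to us is that of \cite{P18}, which is surveyed in \cite{Psurvey}. It fixes the coefficients first. It then performs a Lyapunov-Schmidt reduction in $H^1$, obtains first- and second-order pointwise estimates by a nonlinear blow-up analysis, and runs a second fixed-point argument for the coupling. Finally, it expands the $n+1$ Lagrange multipliers and cancels them by a degree argument in the center and scale of the bubble.

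We also look for $u_k=u_0+W_k+\phi_k$, where $W_k$ is a bubble supported in a small ball $B_k$ and the balls are disjoint. But the center $\xi_k$ and the scale $\dk$ of $W_k$ never move. Instead, we let $f-1$ be, in $B_k$, a cut-off quadratic polynomial with $n+1$ unknown coefficients. Three observations make this work.

\smallskip

\noindent\textbf{The polynomial removes the cokernel.} With these extra unknowns the linearized problem is uniformly invertible (Section \ref{seclinear}). A rough upper bound on the error shows that the coefficients of the polynomial are $O(\dk^{1/2})$, which is enough for $f$ to be smooth. There is no reduced equation, and so nothing to expand.

\smallskip

\noindent\textbf{Different indices barely interact.} We modify $\pi$ together with $f$, so that $u_0$ remains an exact solution. The part of $f$ lying in $B_j$, $j\ne k$, then enters the equation for $u_k$ only as a small multiple of $\phi_k$. All the equations can thus be solved at once in a space of bounded sequences (Section \ref{secfixed}).

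\smallskip

\noindent\textbf{A weak coupling is enough.} We take $X$ of size $\dk^{(n+3)/2}$ in $B_k$. One weight then controls the sources of both equations, and the coupling is a small quadratic term. Nevertheless $\|\Lg T_k\|_{L^\infty}$ is at least of order $\dk^{(5-n)/2}$ (Section \ref{secconclusion}).

\smallskip

The notations are in Section \ref{secsetting}, and two direct computations are deferred to Section \ref{sectechnical}. Besides standard linear elliptic theory and conformal geometry, we only use the non-degeneracy of the Euclidean bubble. In exchange, $f$ and $\pi$ come out of the fixed point instead of being prescribed. As in \cite{P18}, the coefficients are not required to derive from physical scalar-field data.

\medskip

Several ingredients are borrowed. The ansatz, the strictly stable limit profile and the form of $X$ follow \cite{P18}. The special choice of $h$ when $n=6$ is made there too, and corresponds to a condition of Druet \cite{Druet}; see also Robert-V\'etois \cite{RV}. Perturbations accumulating at a point were used for the Yamabe problem by Berti-Malchiodi \cite{BM} and Brendle \cite{Brendle}. Linear estimates in weighted sup-norms, proved by contradiction, are classical: see del Pino-Felmer-Musso \cite{DFM}, and Premoselli \cite{Ptowers} for a pointwise linear theory on manifolds. Our polynomials play the role of the substitute kernel of Kapouleas \cite{Kap}, and they span the cokernel by the computation behind the Kazdan-Warner identity \cite{KW}. Finally, fitting a coefficient to a desired solution is a familiar device. It gives instability examples, with coefficients depending on $k$, in \cite{DH,P16}. It also gives singular solutions of the scalar curvature equation, with a Lipschitz or $C^1$ coefficient, in Leung \cite{Leung}, Taliaferro \cite{Tal} and Du-Yang-Yang \cite{DYY}.

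\section{Setting of the problem and notations}\label{secsetting}

We put $p=2^*-1\in(1,2]$, $q=2^*+1$ and $c_n=\frac{n-2}{4(n-1)}$. We let $\kappa=2$ if $n=6$ and $\kappa=0$ if $n\ge7$. The scalar curvature of $g$ is $S_g$, and $\triangle=-\sum_i\partial_i^2$ in $\RR^n$. The operator $\Dg$ is elliptic, and for all $1$-forms $T,\eta$,
\begin{equation}\label{ibp}
\int_M\langle\Dg T,\eta\rangle_g\,dv_g=\frac12\int_M\langle\Lg T,\Lg\eta\rangle_g\,dv_g .
\end{equation}
It is therefore self-adjoint with trivial kernel, hence invertible.

The index $k$ runs over the integers $k\ge k_0$, where $k_0$ is large and will be fixed in Section \ref{secfixed}. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend neither on $k$ nor on $k_0$.

\medskip

\noindent\textbf{The limit profile.} Choose a smooth $u_0>0$ with $u_0(\xi_0)=1$ and $\triangle_gu_0(\xi_0)>2-c_nS_g(\xi_0)$. Then $(\triangle_g+c_nS_g)u_0>2u_0^p$ in an open neighborhood $\Omega$ of $\xi_0$. Let $h$ be the sum of $c_nS_g+\kappa u_0$ and of a smooth non-negative function that vanishes near $\xi_0$ and is large outside $\Omega$, so that
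\begin{equation}\label{defh}
h=c_nS_g+\kappa u_0\ \text{ near }\xi_0,\qquad (\triangle_g+h)u_0\ge2u_0^p\ \text{ in }M.
\end{equation}
Integrating the inequality against a positive first eigenfunction shows that $\triangle_g+h$ is coercive. Define
\[
a=u_0^q\big((\triangle_g+h)u_0-u_0^p\big)\ge u_0^{p+q},\qquad G(s)=s^p+as^{-q}\quad(s>0).
\]
Then $(\triangle_g+h)u_0=G(u_0)$ and $G'(u_0)\le(p-q)u_0^{p-1}<0$, where $G'=\partial_sG$. In particular
\[
L_0=\triangle_g+h-G'(u_0)
\]
is coercive as well.

\medskip

\noindent\textbf{The bubbles.} Choose points $\xi_k$ and numbers $r_k,\dk$ with
\[
d_g(\xi_0,\xi_k)=k^{-1},\qquad r_k=k^{-3},\qquad \dk=e^{-k}.
\]
Our small parameter is
\[
\ve=\sup_{k\ge k_0}\dk^{1/2}r_k^{-3},
\]
which tends to $0$ as $k_0\to+\infty$.

We need the first step of the construction of conformal normal coordinates \cite{LP}. In $g$-normal coordinates $y$ at $\xi_k$, let $\gamma_k$ be $\frac12\mathrm{Sch}_{ij}(\xi_k)y^iy^j$ times a fixed cut-off function, where $\mathrm{Sch}$ is the Schouten tensor of $g$. The Schouten tensor of $g_k=e^{2\gamma_k}g$ at $\xi_k$ is $(\mathrm{Sch}-\nabla^2\gamma_k)(\xi_k)=0$, so $\mathrm{Ric}_{g_k}(\xi_k)=0$. Write $g_k=\Lambda_k^{4/(n-2)}g$. Then $\Lambda_k(\xi_k)=1$, and $(\ln\Lambda_k)_k$ is bounded in every $C^l(M)$. In a formula with index $k$, the letter $x$ denotes $g_k$-normal coordinates at $\xi_k$. Since $\mathrm{Ric}_{g_k}(\xi_k)=0$, in these coordinates
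\begin{equation}\label{normal}
S_{g_k}=O(|x|),\qquad \partial_r\ln\det g_k=O(|x|^2).
\end{equation}
For $k_0$ large, the balls $B_k=\{|x|\le2r_k\}$ are pairwise disjoint and the equality in \eqref{defh} holds on each of them.

Fix a smooth radial function $\chi:\RR^n\to[0,1]$, equal to $1$ for $|y|\le1$ and compactly supported in $\{|y|<2\}$. The function
\[
U(y)=\Big(1+\frac{|y|^2}{n(n-2)}\Big)^{1-\frac n2}
\]
solves $\triangle U=U^p$ in $\RR^n$. We set
\[
W_k=\Lambda_k\,\chi(x/r_k)\,\dk^{1-\frac n2}U(x/\dk),\qquad w_k=u_0+W_k .
\]

\medskip

\noindent\textbf{The coefficients.} We take
\begin{equation}\label{defX}
\sigma=0,\qquad X=\sum_{k\ge k_0}\dk^{\frac{n+3}2}\chi(x/r_k)\,dx^1,\qquad Y=-u_0^{2^*}X .
\end{equation}
For $\lambda=(\lambda^0,\dots,\lambda^n)\in\RR^{n+1}$, let
\[
P_\lambda(y)=\lambda^0|y|^2+\sum_{i=1}^n\lambda^iy^i,\qquad F_{k,\lambda}=\dk^{5/2}\chi(x/r_k)P_\lambda(x/\dk).
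\]
To a bounded sequence $(\lambda_k)_{k\ge k_0}$ in $\RR^{n+1}$, still to be found, we associate
\begin{equation}\label{deff}
F=\sum_{k\ge k_0}F_{k,\lambda_k},\qquad f=1+F,\qquad \pi=\big(a-Fu_0^{p+q}\big)^{1/2}.
\end{equation}
For each $l$, the $k$-th terms of the series defining $X$ and $F$ have $C^l$ norms at most $C_l\dk^{1/2}r_k^{-l}$ and $C_l|\lambda_k|\dk^{1/2}r_k^{-l}$. These bounds are summable, so $X$, $Y$ and $F$ are smooth. Moreover $\|F\|_{C^1}\lesssim\ve\sup_j|\lambda_j|$ and $F(\xi_k)=0$, whence
\begin{equation}\label{estF}
|F|\lesssim\ve\,d_g(\xi_k,\cdot)\,\sup_j|\lambda_j|\qquad\text{in }M,\text{ for every }k.
\end{equation}
The functions $f$ and $\pi$ are smooth and positive as soon as $|F|<1$.

With these coefficients, the second equation of \eqref{EL} says that $T$ equals
\[
T(u)=\Dg^{-1}\big((u^{2^*}-u_0^{2^*})X\big),
\]
and the first one becomes
\begin{equation}\label{scalar}
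(\triangle_g+h)u=G(u)+F\big(u^p-u_0^{p+q}u^{-q}\big)+|\Lg T(u)|_g^2\,u^{-q}.
\end{equation}
Note that $u_0$ solves \eqref{scalar} whatever $F$ is, and that $T(u_0)=0$.

\medskip

\noindent\textbf{The norms.} Define on $M$
\[
\tk=\dk+d_g(\xi_k,\cdot),\qquad \rho_k=\frac{\dk^{1/2}}{\tk},\qquad \ok=\rho_k^{\,n-3}.
\]
We measure remainders $\phi$, and sources $E$ (functions or $1$-forms), by
\[
\|\phi\|_{*,k}=\sup_M\frac{|\phi|}{\tk^2\ok},\qquad \|E\|_{**,k}=\sup_M\frac{|E|}{\ok}.
\]
Where $|x|\le r_k$, the bubble $W_k$ is comparable to $\rho_k^{n-2}$. Elsewhere $W_k\lesssim\rho_k^{n-2}\lesssim1$. Hence, in all of $M$,
\[
\dk^{1/2}\lesssim\rho_k\le\dk^{-1/2},\qquad W_k\lesssim\rho_k^{n-2},\qquad 1+\rho_k^{n-2}\lesssim w_k\lesssim1+\rho_k^{n-2}.
\]
We will use four consequences:
\begin{align}
\tk^2\ok&=\dk\rho_k^{n-5}\lesssim\dk w_k,\label{wa}\\
w_k^{p-1}&\lesssim1+\rho_k^4\lesssim\tk^{-2},\label{wb}\\
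\tk W_k&\lesssim\tk\rho_k^{n-2}=\dk^{1/2}\ok,\label{wc}\\
\dk^{\frac{n+3}2}w_k^{2^*}&\lesssim\dk^{\frac{n+3}2}+(\dk^{1/2}\rho_k)^{n+3}\ok\lesssim\ok.\label{wd}
\end{align}

\section{Pointwise estimates for the linearized problem}\label{seclinear}

Let $Z_0=y\cdot\nabla U+\frac{n-2}2U$ and $Z_i=\partial_iU$ for $1\le i\le n$. These functions solve
\begin{equation}\label{lin}
\triangle\psi=pU^{p-1}\psi\qquad\text{in }\RR^n.
\end{equation}
The non-degeneracy theorem of Rey \cite{Rey} and Bianchi-Egnell \cite{BE} states that every solution of \eqref{lin} with $\psi\in L^{2^*}(\RR^n)$ and $\nabla\psi\in L^2(\RR^n)$ is a linear combination of $Z_0,\dots,Z_n$.

We write $H^{2,2n}(M)\subset C^{1,1/2}(M)$ for the Sobolev space of functions with two derivatives in $L^{2n}(M)$.

\begin{prop}\label{proplinear}
For $k$ large and every $E\in C^0(M)$, there is a unique pair $(\phi,\lambda)\in H^{2,2n}(M)\times\RR^{n+1}$ such that
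\begin{equation}\label{linear}
L_0\phi-pW_k^{p-1}\phi-F_{k,\lambda}W_k^p=E,\qquad\phi(\xi_k)=0,\qquad\nabla\phi(\xi_k)=0.
\end{equation}
It satisfies $\|\phi\|_{*,k}+|\lambda|\le C_0\|E\|_{**,k}$, with $C_0$ independent of $k$ and $E$.
\end{prop}

\begin{proof}
The three left-hand sides in \eqref{linear} define a linear map from $H^{2,2n}(M)\times\RR^{n+1}$ to $L^{2n}(M)\times\RR^{n+1}$. It is a compact perturbation of the isomorphism $(\phi,\lambda)\mapsto(L_0\phi,\lambda)$, so it is bijective if it is injective. It is thus enough to prove the estimate. If the estimate fails, there are solutions $(\phi_k,\lambda_k,E_k)$ of \eqref{linear}, along a subsequence $k\to+\infty$, with
\begin{equation}\label{contra}
\|\phi_k\|_{*,k}+|\lambda_k|=1,\qquad\|E_k\|_{**,k}\to0.
\end{equation}

\smallskip

\noindent\textbf{Step 1: Rescaling.} For $|y|\le r_k/\dk$, let $\psi_k(y)=\dk^{(n-7)/2}\phi_k(\dk y)$. By \eqref{contra}, $|\psi_k|\lesssim(1+|y|)^{5-n}$. Multiply the equation by $\dk^{(n-3)/2}$, and note that $\dk^{(n-3)/2}|E_k|\le\|E_k\|_{**,k}$. The metrics $g_{ij}(\dk y)$ converge to the Euclidean metric, and $\dk^{(n-2)/2}W_k(\dk y)$ converges to $U$, both in $C^\infty_{loc}(\RR^n)$. By interior elliptic estimates, after extraction, $\lambda_k\to\lambda$ and $\psi_k\to\psi$ in $C^1_{loc}(\RR^n)$, where
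\begin{equation}\label{limit}
\triangle\psi-pU^{p-1}\psi=P_\lambda U^p,\qquad|\psi|\lesssim(1+|y|)^{5-n},\qquad\psi(0)=0,\quad\nabla\psi(0)=0.
\end{equation}

\smallskip

\noindent\textbf{Step 2: $\lambda=0$.} Test \eqref{limit} against $\chi(y/t)Z_i$. The function $(\triangle-pU^{p-1})(\chi(y/t)Z_i)$ is $O(t^{-n})$ and supported in $\{t\le|y|\le2t\}$, so the left-hand side contributes $O(t^{5-n})$. Letting $t\to+\infty$ gives $\int P_\lambda U^pZ_i\,dy=0$ for $0\le i\le n$. Now $2^*U^pZ_0=\operatorname{div}(yU^{2^*})$, and $2^*U^pZ_i=\partial_i(U^{2^*})$ for $i\ge1$. Integrating by parts and using that $U$ is even, we find
\[
\lambda^0\int_{\RR^n}|y|^2U^{2^*}dy=0,\qquad\lambda^i\int_{\RR^n}U^{2^*}dy=0\quad(1\le i\le n).
\]
Hence $\lambda=0$.

\smallskip

\noindent\textbf{Step 3: $\psi=0$.} The function $\psi$ solves \eqref{lin} and vanishes at infinity. By Liouville's theorem it is the Newtonian potential of $pU^{p-1}\psi=O((1+|y|)^{1-n})$. The Euclidean case of \eqref{convol} below gives $|\psi|\lesssim(1+|y|)^{3-n}$ and $|\nabla\psi|\lesssim(1+|y|)^{2-n}$. So the non-degeneracy theorem applies, and $\psi=\sum_ib_iZ_i$. Then $\psi(0)=\frac{n-2}2b_0$ and $\partial_i\psi(0)=-\frac1nb_i$, so all the $b_i$ vanish.

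\smallskip

\noindent\textbf{Step 4: Conclusion.} Since $\tk^2W_k^{p-1}\lesssim(\dk/\tk)^2$, we have
\[
\frac{W_k^{p-1}|\phi_k|}{\ok}\lesssim\Big(\frac{\dk}{\tk}\Big)^2\frac{|\phi_k|}{\tk^2\ok}.
\]
For fixed $t$, the right-hand side is at most $t^{-2}$ where $\tk\ge t\dk$, and by Step 3 it tends uniformly to $0$ where $\tk\le t\dk$. Hence $\|W_k^{p-1}\phi_k\|_{**,k}\to0$. Also,
\begin{equation}\label{FW}
|F_{k,\lambda_k}|W_k^p\lesssim|\lambda_k|\,\dk^{1/2}\tk^2\rho_k^{n+2}=|\lambda_k|(\dk/\tk)^3\ok\le|\lambda_k|\,\ok,
\end{equation}
and $\lambda_k\to0$. The equation now gives $\|L_0\phi_k\|_{**,k}\to0$, and Lemma \ref{green} gives $\|\phi_k\|_{*,k}\to0$. This contradicts \eqref{contra}.
\end{proof}

\section{Global fixed-point argument}\label{secfixed}

Let $\mathcal B$ be the Banach space of sequences $z=(\phi_k,\lambda_k)_{k\ge k_0}$ in $C^0(M)\times\RR^{n+1}$ such that
\[
\|z\|=\sup_{k\ge k_0}\big(\|\phi_k\|_{*,k}+|\lambda_k|\big)<+\infty .
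\]
Given $z\in\mathcal B$, define $F$ by \eqref{deff} and put $u_k=w_k+\phi_k$. The balls $B_j$ being disjoint, $FW_k^p=F_{k,\lambda_k}W_k^p$. So, if $u_k$ is positive, it solves \eqref{scalar} exactly when
\begin{equation}\label{eqk}
L_0\phi_k-pW_k^{p-1}\phi_k-F_{k,\lambda_k}W_k^p=R_k+N_k(z).
\end{equation}
Here $R_k=G(w_k)-(\triangle_g+h)w_k$ and $N_k(z)=Q_k+FH_k+J_k$, with
\begin{align*}
Q_k&=G(u_k)-G(w_k)-\big(G'(u_0)+pW_k^{p-1}\big)\phi_k,\\
H_k&=u_k^p-W_k^p-u_0^{p+q}u_k^{-q},\\
J_k&=|\Lg T(u_k)|_g^2\,u_k^{-q}.
\end{align*}
The equations \eqref{eqk} for different $k$ are linked only through the factor $F$ in $FH_k$.

\begin{prop}\label{propnonlinear}
For each $A>0$ there is a constant $C_A$ with the following property. If $k_0$ is large enough and $\|z\|,\|\tilde z\|\le A$, then for all $k\ge k_0$ we have $u_k\ge\frac12w_k$ and
\[
\|N_k(z)\|_{**,k}\le C_A\ve,\qquad\|N_k(z)-N_k(\tilde z)\|_{**,k}\le C_A\ve\|z-\tilde z\| .
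\]
\end{prop}

\begin{proof}
In this proof constants may depend on $A$. We drop the index $k$, mark with a tilde the quantities attached to $\tilde z$, and put $D=\|z-\tilde z\|$. By \eqref{wa},
\begin{equation}\label{relative}
|\phi|+|\tilde\phi|\lesssim\delta w,\qquad|\phi-\tilde\phi|\le D\theta^2\omega\lesssim D\delta w.
\end{equation}
In particular $u$ and $\tilde u$ lie between $\frac12w$ and $2w$ when $k_0$ is large. Recall also that $w\gtrsim1$, $\theta\lesssim1$ and $\delta\le\ve$.

\smallskip

\noindent\textbf{The term $Q$.} For $\frac12w\le s\le2w$ we have $|G''(s)|\lesssim w^{p-2}$. So for $s$ between $u$ and $\tilde u$, \eqref{relative} and \eqref{wb} give
\[
|G'(s)-G'(w)|\lesssim\delta w^{p-1}\lesssim\delta\theta^{-2}.
\]
Since $0<p-1\le1$, we have $|w^{p-1}-u_0^{p-1}-W^{p-1}|\le\min(u_0,W)^{p-1}$. We also have $|w^{-q-1}-u_0^{-q-1}|\lesssim\min(1,W)$. Thus
\[
|G'(w)-G'(u_0)-pW^{p-1}|\lesssim\min(1,W^{p-1})\lesssim\min(1,\rho^4)\le\rho^2=\delta\theta^{-2}.
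\]
The mean value theorem yields $|Q-\tilde Q|\lesssim\delta D\omega$. Taking $\tilde z=0$ gives $|Q|\lesssim\delta\omega$.

\smallskip

\noindent\textbf{The term $FH$.} By \eqref{wb}, $|H-\tilde H|\lesssim w^{p-1}|\phi-\tilde\phi|\lesssim D\omega$. At $z=0$, the function $H$ equals
\[
(w^p-u_0^p-W^p)+u_0^{p+q}(u_0^{-q}-w^{-q}),
\]
which is $O(W)$ by the elementary inequality \eqref{power} below. Hence $|H|\lesssim W+\omega$ in general, and $\theta|H|\lesssim\omega$ by \eqref{wc}. Since $F$ is linear in $(\lambda_j)_j$, \eqref{estF} gives $|F|+|\tilde F|\lesssim\ve\theta$ and $|F-\tilde F|\lesssim\ve D\theta$. Therefore
\[
|FH|\lesssim\ve\omega,\qquad|FH-\tilde F\tilde H|\le|F-\tilde F||H|+|\tilde F||H-\tilde H|\lesssim\ve D\omega.
\]

\smallskip

\noindent\textbf{The term $J$.} We claim that
\begin{equation}\label{sources}
|(w^{2^*}-u_0^{2^*})X|_g\lesssim\omega,\qquad|(u^{2^*}-\tilde u^{2^*})X|_g\lesssim D\omega.
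\end{equation}
In $B_k$ we have $|X|_g\lesssim\delta^{(n+3)/2}$, and $|u^{2^*}-\tilde u^{2^*}|\lesssim Dw^{2^*}$ by \eqref{relative}. Both bounds then follow from \eqref{wd}. Outside $B_k$ we have $w=u_0$ and $|X|_g\lesssim1$, so the first quantity vanishes and the second is $O(|\phi-\tilde\phi|)=O(D\omega)$. This proves \eqref{sources}.

Adding the two bounds, with $\tilde z=0$, gives $|(u^{2^*}-u_0^{2^*})X|_g\lesssim\omega$, and the same holds for $\tilde u$. By Lemma \ref{green},
\[
|\Lg T(u)|_g+|\Lg T(\tilde u)|_g\lesssim\theta\omega,\qquad|\Lg T(u)-\Lg T(\tilde u)|_g\lesssim D\theta\omega.
\]
Finally, $|u^{-q}-\tilde u^{-q}|\lesssim Dw^{-q}$ by \eqref{relative}, and $\theta^2\omega^2w^{-q}\lesssim\delta\omega$ by \eqref{wa}. Hence $|J|\lesssim\delta\omega$ and $|J-\tilde J|\lesssim\delta D\omega$.
\end{proof}

\begin{prop}\label{propfixed}
There is $A>0$ such that, for all large $k_0$, some $z\in\mathcal B$ with $\|z\|\le A$ satisfies $\phi_k\in H^{2,2n}(M)$, $u_k\ge\frac12w_k$ and \eqref{eqk} for every $k\ge k_0$.
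\end{prop}

\begin{proof}
By Lemma \ref{error}, $\|R_k\|_{**,k}\le C_1$ for some $C_1>0$. Let $A=2C_0C_1$. For $\|z\|\le A$, define the $k$-th component of $\Phi(z)$ as the solution of \eqref{linear} with $E=R_k+N_k(z)$. Propositions \ref{proplinear} and \ref{propnonlinear} give
\[
\|\Phi(z)\|\le\tfrac12A+C_0C_A\ve,\qquad\|\Phi(z)-\Phi(\tilde z)\|\le C_0C_A\ve\|z-\tilde z\| .
\]
For $k_0$ large, $\Phi$ is thus a contraction of the closed ball of radius $A$ in $\mathcal B$. Its fixed point has the required properties.
\end{proof}

\section{Conclusive argument}\label{secconclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z$ be given by Proposition \ref{propfixed}, with $k_0$ so large that \eqref{estF} forces $|F|\le\frac12$. The coefficients defined in \eqref{defh}, \eqref{defX} and \eqref{deff} are smooth and do not depend on $k$. The operator $\triangle_g+h$ is coercive, $f>0$, $\pi>0$ and $X\not\equiv0$. With $T_k=T(u_k)$, the pair $(u_0,0)$ and all the pairs $(u_k,T_k)$ solve \eqref{EL}. Since $u_k\in C^{1,1/2}(M)$ is positive, Schauder theory applied in turn to the two equations shows that $u_k$ and $T_k$ are smooth.

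\smallskip

\noindent\textbf{Behavior of $u_k$.} By \eqref{wa},
\begin{equation}\label{profile}
|u_k-u_0-W_k|\lesssim\dk(u_0+W_k)\qquad\text{in }M.
\end{equation}
Now $W_k(\xi_k)=\dk^{1-n/2}$, and the supports of the $W_k$ shrink to $\xi_0$. So $u_k(\xi_k)\to+\infty$, while $u_k\to u_0$ locally uniformly in $M\setminus\{\xi_0\}$. Next, \eqref{eqk}, \eqref{wb} and \eqref{FW} give $|L_0\phi_k|\lesssim\ok$. By coercivity,
\[
\|\phi_k\|_{H^1(M)}^2\lesssim\int_M\tk^2\ok^2\,dv_g=\dk^2\int_M\Big(\frac{\dk}{\tk}\Big)^{n-5}\tk^{3-n}\,dv_g\lesssim\dk^2 .
\]
As $(W_k)_k$ is bounded in $H^1(M)$ with shrinking supports, $u_k\rightharpoonup u_0$ in $H^1(M)$.

\smallskip

\noindent\textbf{Behavior of $\Lg T_k$.} Let $\eta_k=\chi(x/\dk)\,dx^1$. On its support, $X=\dk^{(n+3)/2}dx^1$ and $|\Lg\eta_k|_g\lesssim\dk^{-1}$, and \eqref{profile} gives $u_k^{2^*}-u_0^{2^*}\gtrsim\dk^{-n}$ for $k$ large. By \eqref{ibp},
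\[
\dk^{\frac{n+3}2}\lesssim\int_M(u_k^{2^*}-u_0^{2^*})\langle X,\eta_k\rangle_g\,dv_g=\frac12\int_M\langle\Lg T_k,\Lg\eta_k\rangle_g\,dv_g\lesssim\dk^{n-1}\|\Lg T_k\|_{L^\infty(M)}.
\]
Hence $\|\Lg T_k\|_{L^\infty(M)}\gtrsim\dk^{(5-n)/2}$, which tends to $+\infty$ because $n\ge6$.
\end{proof}

\section{Technical results}\label{sectechnical}

The two lemmas below rely only on Section \ref{secsetting}.

\subsection{The error of the approximate solution}

For $s,t\ge0$,
\begin{equation}\label{power}
0\le(s+t)^p-s^p-t^p\le p\min\big(s^{p-1}t,\;st^{p-1}\big).
\end{equation}
Indeed, the middle expression is symmetric and vanishes at $t=0$, and its $t$-derivative lies in $[0,ps^{p-1}]$ because $1<p\le2$.

\begin{lemma}\label{error}
The function $R_k=G(w_k)-(\triangle_g+h)w_k$ satisfies $|R_k|\lesssim\ok$ in $M$.
\end{lemma}

\begin{proof}
We have $(\triangle_g+h)u_0=G(u_0)$ in $M$ and $h=c_nS_g+\kappa u_0$ in $B_k$. Hence
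\[
R_k=\big(w_k^p-u_0^p-W_k^p-\kappa u_0W_k\big)+a\big(w_k^{-q}-u_0^{-q}\big)+\big(W_k^p-(\triangle_g+c_nS_g)W_k\big).
\]
If $n=6$, then $p=\kappa=2$ and the first term is zero. If $n\ge7$, then by \eqref{power} it is $O(\min(\rho_k^{n-2},\rho_k^4))$. This is $O(\ok)$, since $4\le n-3\le n-2$. The second term is $O(\min(1,\rho_k^{n-2}))=O(\ok)$.

The third term is supported in $B_k$. Write $W_k=\Lambda_kv$, where $v$ is radial in $x$ and $|\nabla^jv|\lesssim\tk^{-j}\rho_k^{n-2}$ for $0\le j\le2$. The covariance of the conformal Laplacian and \eqref{normal} give
\begin{align*}
(\triangle_g+c_nS_g)W_k-W_k^p&=\Lambda_k^p\Big(\triangle v-\tfrac12(\partial_r\ln\det g_k)\,\partial_rv+c_nS_{g_k}v-v^p\Big)\\
&=\Lambda_k^p(\triangle v-v^p)+O(\tk\rho_k^{n-2}).
\end{align*}
The function $\triangle v-v^p$ vanishes for $|x|\le r_k$. For $r_k\le|x|\le2r_k$ it is $O(\tk^{-2}\rho_k^{n-2})=O(r_k^{-3}\tk\rho_k^{n-2})$. The third term is therefore bounded by a constant times $r_k^{-3}\tk\rho_k^{n-2}=r_k^{-3}\dk^{1/2}\ok\le\ve\ok$.
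\end{proof}

\subsection{Pointwise estimates for the inverses of $L_0$ and of the Lam\'e operator}

\begin{lemma}\label{green}
For every continuous function $E$ and every continuous $1$-form $V$,
\[
|L_0^{-1}E|\lesssim\tk^2\ok\|E\|_{**,k},\qquad|\Lg\Dg^{-1}V|_g\lesssim\tk\ok\|V\|_{**,k}\qquad\text{in }M.
\]
\end{lemma}

\begin{proof}
Here $x$ and $y$ denote points of $M$. We use two standard facts \cite[Chapter 7]{Taylor}. On a closed manifold, the inverse of an invertible second-order elliptic operator with smooth coefficients is a pseudodifferential operator of order $-2$. A pseudodifferential operator of order $-\alpha$, with $0<\alpha<n$, is given by an integral kernel bounded by $Cd_g(x,y)^{\alpha-n}$. These facts apply to $L_0^{-1}$ with $\alpha=2$ and to $\Lg\Dg^{-1}$ with $\alpha=1$, and neither operator depends on $k$.

Since $\ok=\dk^{(n-3)/2}\tk^{3-n}$ and $n-3>2$, the lemma follows from the case $\beta=n-3$ of the inequality
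\begin{equation}\label{convol}
\int_Md_g(x,y)^{\alpha-n}\,\tk(y)^{-\beta}\,dv_g(y)\lesssim\tk(x)^{\alpha-\beta},\qquad0<\alpha<\beta<n,
\end{equation}
which is a form of Giraud's lemma. To prove it, put $t=\tk(x)$ and $d=d_g(x,y)$, and split $M$ into three regions.
\begin{itemize}
\item Where $d\le t/2$, we have $\tk(y)\ge t/2$, and the integrand is $O(t^{-\beta}d^{\alpha-n})$.
\item Where $t/2\le d\le2t$, we have $d_g(\xi_k,y)\le3t$, and the integrand is $O(t^{\alpha-n}d_g(\xi_k,y)^{-\beta})$.
\item Where $d\ge2t$, we have $\tk(y)\ge d/2$, and the integrand is $O(d^{\alpha-\beta-n})$.
\end{itemize}
Each region contributes $O(t^{\alpha-\beta})$. The same argument proves \eqref{convol} in $\RR^n$, with $1+|y|$ in place of $\tk(y)$.
\end{proof}

\end{document}
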